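# A short proof of the universal property of the categorical Poisson boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neshveyev and Yamashita proved that the Poisson boundary of a rigid C\*-tensor category, taken with respect to an ergodic measure, is the universal unitary tensor functor defining the amenable dimension function. We derive the full theorem from two applications of the inequality $x+x^{-1}\ge 2$. Applied to a Neumann series of the fusion matrix, the inequality computes the dimension function of the boundary. Its equality case shows that the adjoint of the Poisson integral is the required tensor functor. No subfactors, index theory, modular theory or entropy are used.

## 1. The theorem and its history

Let $\mathcal C$ be a strict rigid C\*-tensor category with simple unit $\mathbb 1$, direct sums and subobjects. Let $I$ be a set of representatives of its simple objects. As in [NY], we assume that $I$ is at most countable. We write $XY$ for the tensor product of objects, $\mathcal C(U)$ for $\mathcal C(U,U)$, and $d=d^{\mathcal C}$ for the intrinsic dimension. The fusion operator $\Gamma_U$ on $\ell^2(I)$ is given by
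$$\Gamma_U\delta_s=\sum_t N_U(s,t)\,\delta_t,\qquad N_U(s,t)=\dim\mathcal C(t,sU).$$
Frobenius reciprocity gives $N_{\bar U}(s,t)=N_U(t,s)$. A dimension function is called *amenable* if it equals $U\mapsto\|\Gamma_U\|$.

A probability measure $\mu$ on $I$ determines the Poisson boundary $\Pi\colon\mathcal C\to\mathcal P$, whose construction is recalled in §2.3. The measure is *ergodic* if $\mathcal P$ has simple unit. An isomorphism of tensor functors always means a natural unitary monoidal isomorphism.

**Theorem** (Neshveyev–Yamashita [NY, Theorems 4.1 and 5.1]). *Let $\mu$ be ergodic. Let $F\colon\mathcal C\to\mathcal D$ be a unitary tensor functor into a C\*-tensor category with simple unit, direct sums and subobjects.*

**(A)** *For every object $U$ of $\mathcal C$,*
$$d^{\mathcal P}(\Pi U)=\|\Gamma_U\|\le d^{\mathcal D}(FU).$$

**(B)** *If $d^{\mathcal D}(FU)=\|\Gamma_U\|$ for all $U$, there is a unitary tensor functor $G\colon\mathcal P\to\mathcal D$ with $G\Pi\cong F$. It is unique up to isomorphism.*

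### Previous work

The theorem generalizes results of Popa [P1], Longo–Roberts [LR] and Hayashi–Yamagami [HY]. The only proof I know is the one in [NY]. The later identification of $\mathcal P$ with a Furstenberg–Hamana boundary [HHN] builds on that paper.

The harder half is the inequality $d^{\mathcal P}(\Pi U)\le\|\Gamma_U\|$. In [NY] it takes four steps:

1. The algebra $\mathcal P(U)$ is realized as the relative commutant of an inclusion of factors, using martingales and the 0–2 law.
2. The number $d^{\mathcal P}(\Pi U)^2$ is identified with the minimal index, using the basic construction and the modular conjugation.
3. A theorem of Hiai expresses the logarithm of this index as a relative entropy.
4. The entropy is bounded by extending estimates of Pimsner and Popa to nontracial states.

For (B), [NY] constructs a Poisson integral $\Theta$ and uses operator Jensen inequalities to show that it is multiplicative on a certain generated subcategory. A factorization through conditional expectations onto intermediate categories then shows that the image is all of $\mathcal P$.

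### What is new

The statement is unchanged. The proof is simplified in two ways.

* All four steps above are replaced by one explicit computation (§4). We build a non-harmonic natural transformation from $\sum_n\lambda^{-n}(\Gamma_U+\Gamma_U^*)^n$ and average it onto the boundary.
* The functor in (B) is given by a formula: it is the adjoint of $\Theta$ for the categorical traces (§5). Generated subcategories, intermediate categories and operator Jensen inequalities are not needed.

Both arguments rest on the elementary Lemma 1.

From [NY] I keep the averaging map $M$, the elements $\rho_U$, and the Poisson integral, which goes back to Izumi [I]. All their required properties are proved below. Lemma 1 is an additive variant of [NY, Lemmas 4.8 and 4.9], with the essential difference that it is also applied to a category with nonsimple unit.

Some other ideas have precedents. The $\mathcal C$-maps below are the ucp $\mathcal C$-linear transformations of [HHN]. Adjoints and inverses of Poisson integrals for quantum groups appear in [INT, T]. Producing superharmonic functions from a resolvent is classical [W, §7], and Roblin [R] applies an invariant mean to logarithmic ratios of positive weights in a geometric setting. For II₁ subfactors, Popa [P2] deduces equality of the index and a squared graph norm from a suitable norm-one projection. None of these results is used here.

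## 2. Set-up

The only external inputs are the basic facts on conjugates in §2.1 and two textbook theorems on unital completely positive (ucp) maps, stated in §§2.2–2.3.

### 2.1. Conjugates and traces

See [LR] or [NT, §2.2] for the following. Consider a C\*-tensor category with simple unit in which all objects have conjugates. Its morphism spaces are finite dimensional. Its intrinsic dimension $d$ is additive, multiplicative and invariant under conjugation.

Any two solutions $r\colon\mathbb 1\to\bar UU$, $\bar r\colon\mathbb 1\to U\bar U$ of the conjugate equations are related by
$$(r,\bar r)\mapsto\big((\iota\otimes T)r,\ ((T^*)^{-1}\otimes\iota)\bar r\big)\tag{1}$$
for an invertible endomorphism $T$ of $U$. A solution is *standard* if $r^*r=\bar r^*\bar r=d(U)$. Standard solutions exist, are unique up to a unitary on $\bar U$, and are preserved by (1) when $T$ is unitary. If $(r_U,\bar r_U)$ and $(r_V,\bar r_V)$ are standard, then $(\bar r_U,r_U)$ is standard for $\bar U$, and
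$$\big((\iota\otimes r_U\otimes\iota)r_V,\ (\iota\otimes\bar r_V\otimes\iota)\bar r_U\big)\tag{2}$$
is standard for $UV$.

Fix standard solutions. For $S\colon V\to U$, the transpose $S^\vee\colon\bar U\to\bar V$ is defined by $(S\otimes\iota)\bar r_V=(\iota\otimes S^\vee)\bar r_U$. It satisfies $(S^*)^\vee=(S^\vee)^*$. The functional
$$\operatorname{Tr}(T)=r_U^*(\iota\otimes T)r_U=\bar r_U^*(T\otimes\iota)\bar r_U$$
is positive and faithful, and $\operatorname{Tr}(ST)=\operatorname{Tr}(TS)$. The partial traces
$$(\operatorname{Tr}_X\otimes\iota)(T)=(r_X^*\otimes\iota)(\iota_{\bar X}\otimes T)(r_X\otimes\iota),$$
$$(\iota\otimes\operatorname{Tr}_X)(T)=(\iota\otimes\bar r_X^*)(T\otimes\iota_{\bar X})(\iota\otimes\bar r_X)$$
preserve $\operatorname{Tr}$. A morphism $T$ is determined by the numbers $\operatorname{Tr}(ST)$. An endomorphism $T$ is positive if $\operatorname{Tr}(ST)\ge0$ for all $S\ge0$.

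From now on, traces and dimensions without a superscript are those of $\mathcal C$.

### 2.2. Extensions and $\mathcal C$-maps

An *extension* is a strict C\*-tensor category $\mathcal A$ that contains $\mathcal C$ as a C\*-tensor subcategory and has the same objects. It need not have subobjects or simple unit. If its unit is simple, §2.1 applies to it, by passing to its completion under subobjects.

A *$\mathcal C$-map* $\Phi\colon\mathcal A\to\mathcal B$ between extensions is a family of linear maps $\mathcal A(U,V)\to\mathcal B(U,V)$, unital and positive when $U=V$, such that
$$\Phi(STS')=S\Phi(T)S',\qquad \Phi(\iota_X\otimes T\otimes\iota_Y)=\iota_X\otimes\Phi(T)\otimes\iota_Y$$
for all morphisms $S,S'$ and objects $X,Y$ of $\mathcal C$. Since $T\otimes T'=(T\otimes\iota)(\iota\otimes T')$, a multiplicative $\mathcal C$-map is the same as a strict unitary tensor functor that is the identity on $\mathcal C$.

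Direct sums are implemented by isometries in $\mathcal C$, so $\Phi$ acts entrywise on $\mathcal A(U_1\oplus\dots\oplus U_n)$. Hence $\Phi$ is completely positive, contractive and $*$-preserving. Choi's Schwarz inequality and multiplicative domain theorem [C], applied on these direct sums, give
$$\Phi(x)^*\Phi(x)\le\Phi(x^*x),\tag{3}$$
and, *if equality holds for $x$*,
$$\Phi(Tx)=\Phi(T)\Phi(x),\qquad\Phi(x^*T')=\Phi(x)^*\Phi(T')\tag{4}$$
whenever the compositions are defined.

Fix standard solutions $(R_U,\bar R_U)$ in $\mathcal C$. For any extension $\mathcal A$, define $\varphi_U,\psi_U\colon\mathcal A(U)\to\mathcal A(\mathbb 1)$ by
$$\varphi_U(T)=\bar R_U^*(T\otimes\iota)\bar R_U,\qquad\psi_U(T)=R_U^*(\iota\otimes T)R_U.$$
These maps do not depend on the chosen standard solutions, and both equal $\operatorname{Tr}$ on $\mathcal C(U)$. By definition, *every $\mathcal C$-map commutes with $\varphi_U$ and $\psi_U$.*

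Suppose $\mathcal A$ has simple unit. By (1) and polar decomposition, there is a positive invertible $\rho=\rho_U^{\mathcal A}\in\mathcal A(U)$ such that
$$r_U^{\mathcal A}=(\iota\otimes\rho^{1/2})R_U,\qquad\bar r_U^{\mathcal A}=(\rho^{-1/2}\otimes\iota)\bar R_U\tag{5}$$
is a standard solution in $\mathcal A$. Therefore
$$\varphi_U(T)=\operatorname{Tr}^{\mathcal A}(\rho T),\qquad\psi_U(T)=\operatorname{Tr}^{\mathcal A}(\rho^{-1}T).\tag{6}$$

### 2.3. The Poisson boundary

Let $\hat{\mathcal C}(U,V)$ be the space of uniformly bounded families $\eta_X\in\mathcal C(XU,XV)$ that are natural in $X$. Such a family, and its supremum norm, are determined by the components $\eta_s$ with $s\in I$. Compose families componentwise, put
$$(\iota_Y\otimes\eta\otimes\iota_Z)_X=\eta_{XY}\otimes\iota_Z,$$
and identify $T\in\mathcal C(U,V)$ with $(\iota_X\otimes T)_X$. This makes $\hat{\mathcal C}$ an extension, with $\hat{\mathcal C}(\mathbb 1)=\ell^\infty(I)$.

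The Markov operator
$$P(\eta)_X=\sum_{s\in I}\frac{\mu(s)}{d(s)}(\operatorname{Tr}_s\otimes\iota)(\eta_{sX})$$
is a $\mathcal C$-map $\hat{\mathcal C}\to\hat{\mathcal C}$. Let $\mathcal H(U,V)$ be its space of fixed points, the *harmonic* families. Fix a free ultrafilter $\omega$ on $\mathbb N$ and put
$$M(\eta)_X=\lim_{n\to\omega}\frac1n\sum_{k=0}^{n-1}P^k(\eta)_X.$$
On bounded sets, $P$ is continuous for componentwise convergence. So $M$ is an idempotent $\mathcal C$-map with range $\mathcal H$.

The Choi–Effros theorem [CE, Theorem 3.1] says that the range of a ucp idempotent $M$ on a C\*-algebra is a C\*-algebra for the product $\nu\cdot\eta=M(\nu\eta)$, with the inherited norm, involution and order. Applied on direct sums, it makes $\mathcal H$ a C\*-category. The tensor structure descends because $M$ commutes with $\eta\mapsto\iota\otimes\eta\otimes\iota$. Thus:

* $\mathcal H$ is an extension, and $M\colon\hat{\mathcal C}\to\mathcal H$ is a $\mathcal C$-map.
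* Positivity in $\mathcal H$, and composition with morphisms of $\mathcal C$, are componentwise.

This product equals the product $\lim_nP^n(\nu\eta)$ of [NY]. Indeed, for harmonic $\eta$ the bounded sequence $P^n(\eta^*\eta)$ increases by (3), so it converges componentwise, and polarization gives the general case.

The Poisson boundary $\mathcal P$ is the completion of $\mathcal H$ under subobjects, and $\Pi$ is the inclusion. In particular $d^{\mathcal P}(\Pi U)=d^{\mathcal H}(U)$.

From now on $\mu$ is ergodic, that is, $\mathcal H(\mathbb 1)=\mathbb C$.

## 3. The basic inequality

**Lemma 1.** *Let $\mathcal A$ be any extension, $\Phi\colon\mathcal A\to\mathcal H$ a $\mathcal C$-map, and $a\in\mathcal A(U)$ positive and invertible. Then*
$$2d^{\mathcal H}(U)\le\Phi\big(\varphi_U(a^{-1})+\psi_U(a)\big).$$
*If equality holds and $a$ has finite spectrum, then $\Phi(a^{\pm1/2})=(\rho_U^{\mathcal H})^{\pm1/2}$.*

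*Proof.* Let $\rho_U^{\mathcal H}=\sum_\kappa\kappa\, q_\kappa$ be the spectral decomposition in the finite dimensional algebra $\mathcal H(U)$. Since $\Phi$ commutes with $\varphi_U$ and $\psi_U$, formula (6) shows that the right side minus the left side is
$$\sum_\kappa\operatorname{Tr}^{\mathcal H}\big(q_\kappa\cdot\Phi(\kappa a^{-1}+\kappa^{-1}a-2)\big).$$
Every term is nonnegative, because $x+x^{-1}\ge2$ for $x>0$.

If $a=\sum_\alpha\alpha\, p_\alpha$ has finite spectrum, the difference equals
$$\sum_{\kappa,\alpha}\Big(\frac\kappa\alpha+\frac\alpha\kappa-2\Big)\operatorname{Tr}^{\mathcal H}\big(q_\kappa\cdot\Phi(p_\alpha)\big).$$
Here we set $p_\alpha$ and $q_\kappa$ equal to zero off the respective spectra. If the difference vanishes, faithfulness of the trace gives $q_\kappa\cdot\Phi(p_\alpha)=0$ for $\kappa\ne\alpha$. Both families $(q_\kappa)$ and $(\Phi(p_\alpha))$ sum to $1$, so
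$$\Phi(p_\alpha)=q_\alpha\cdot\Phi(p_\alpha)=q_\alpha .$$
Multiply by $\alpha^{\pm1/2}$ and sum over $\alpha$. ∎

## 4. Proof of (A)

**The lower bound** is the usual Schur test. Put $D(X)=d^{\mathcal D}(FX)$. Then
$$\sum_tN_U(s,t)D(t)=D(U)D(s),\qquad\sum_sN_U(s,t)D(s)=D(U)D(t).$$
For unit vectors $x,y\in\ell^2(I)$, it follows that
$$\sum_{s,t}N_U(s,t)|x_sy_t|\le\frac12\sum_{s,t}N_U(s,t)\Big(\frac{D(t)}{D(s)}|x_s|^2+\frac{D(s)}{D(t)}|y_t|^2\Big)=D(U).$$
So $\|\Gamma_U\|\le d^{\mathcal D}(FU)$. Taking $F=\Pi$ gives $\|\Gamma_U\|\le d^{\mathcal H}(U)$.

**The upper bound.** Fix $U\neq0$ and $\lambda>2\|\Gamma_U\|$. We construct a positive invertible $a\in\hat{\mathcal C}(U)$ with $\varphi_U(a^{-1})+\psi_U(a)\le\lambda$.

The operator $K=\Gamma_U+\Gamma_U^*$ has the symmetric matrix $N_U+N_{\bar U}$, and $\|K\|<\lambda$. Choose a strictly positive $f\in\ell^2(I)$ and put
$$h=\sum_{n\ge0}\lambda^{-n}K^nf.$$
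Then $h$ is strictly positive, and pointwise
$$Kh=\lambda(h-f)\le\lambda h.\tag{7}$$

Put $g(s)=h(s)/d(s)$. Let $g_X\in\mathcal C(X)$ act as the scalar $g(s)$ on the $s$-isotypic part of $X$. Then $g_X$ is positive, invertible, central and natural in $X$. Define the natural family
$$a_X=(g_X\otimes\iota_U)\,g_{XU}^{-1}.$$
Its two factors commute, so each $a_X$ is positive and invertible.

The eigenvalues of $a_s$ are the ratios $g(s)/g(t)$ with $N_U(s,t)\ge1$. For such $s,t$, inequality (7) gives $h(t)\le\lambda h(s)$ and $h(s)\le\lambda h(t)$. Also $d(t)\le d(U)d(s)$ and $d(s)\le d(U)d(t)$. Hence $\|a_s^{\pm1}\|\le\lambda d(U)$ for all $s$, and $a$ is a positive invertible element of $\hat{\mathcal C}(U)$.

For $s\in I$ and any object $V$, the morphism $(\iota_s\otimes\operatorname{Tr}_V)(g_{sV})$ is a scalar. Taking its trace identifies it as
$$\frac{\operatorname{Tr}(g_{sV})}{d(s)}=\frac1{d(s)}\sum_tN_V(s,t)h(t).$$
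Since $a_s^{-1}=g(s)^{-1}g_{sU}$, we obtain
$$\varphi_U(a^{-1})_s=\frac1{g(s)}(\iota_s\otimes\operatorname{Tr}_U)(g_{sU})=\frac1{h(s)}\sum_tN_U(s,t)h(t).$$
Naturality gives $g_{s\bar UU}^{-1}(\iota_s\otimes R_U)=g(s)^{-1}(\iota_s\otimes R_U)$, and therefore
$$\begin{aligned}\psi_U(a)_s&=(\iota_s\otimes R_U^*)(g_{s\bar U}\otimes\iota_U)\,g_{s\bar UU}^{-1}\,(\iota_s\otimes R_U)\\&=\frac1{g(s)}(\iota_s\otimes\operatorname{Tr}_{\bar U})(g_{s\bar U})=\frac1{h(s)}\sum_tN_{\bar U}(s,t)h(t).\end{aligned}$$
Adding the two formulas and using (7),
$$\varphi_U(a^{-1})+\psi_U(a)=\frac{Kh}{h}\le\lambda\qquad\text{in }\ell^\infty(I).$$

Lemma 1, applied to $M\colon\hat{\mathcal C}\to\mathcal H$, now gives $2d^{\mathcal H}(U)\le\lambda$. Letting $\lambda$ decrease to $2\|\Gamma_U\|$ proves (A). ∎

## 5. Proof of (B)

### 5.1. The Poisson integral

**Lemma 2.** *For every extension $\mathcal A$ with simple unit, there is exactly one $\mathcal C$-map $\Theta\colon\mathcal A\to\mathcal H$. In particular, the identity is the only $\mathcal C$-map $\mathcal H\to\mathcal H$.*

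*Proof. Uniqueness.* Let $T\in\mathcal A(U,V)$ and $S\in\mathcal C(XV,XU)$. Apply $\Theta$ to the scalar $\varphi_{XU}(S(\iota_X\otimes T))$ and take the component at $\mathbb 1$. This gives
$$\varphi_{XU}\big(S(\iota_X\otimes T)\big)=\operatorname{Tr}\big(S\,\Theta(T)_X\big),$$
which determines $\Theta(T)_X$.

*Existence.* For $T\in\mathcal A(U,V)$, define $E(T)\in\mathcal C(U,V)$ by
$$\operatorname{Tr}(SE(T))=\varphi_U(ST)\qquad\text{for all }S\in\mathcal C(V,U).$$
We have $\varphi_U(ST)=\varphi_V(TS)$, since both sides equal $\bar R_V^*(T\otimes S^\vee)\bar R_U$. So $E$ is a $\mathcal C$-bimodule map, and it is clearly unital. It is positive, because
$$\operatorname{Tr}(SS^*E(T))=\varphi_U(S^*TS)\ge0\qquad(T\ge0,\ S\in\mathcal C(U)).$$
As in §2.2, it is therefore contractive.

By (2), $\varphi_{UY}$ is computed by first closing the factor $Y$ with $\bar R_Y$ and then applying $\varphi_U$. For $S\in\mathcal C(VY,UY)$ this gives
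$$\varphi_{UY}\big(S(T\otimes\iota_Y)\big)=\varphi_U\big((\iota\otimes\operatorname{Tr}_Y)(S)\,T\big)=\operatorname{Tr}\big(S(E(T)\otimes\iota_Y)\big).$$
For $S\in\mathcal C(V,U)$, the same rule for $\varphi_{YU}$ gives
$$\operatorname{Tr}\big((\iota_Y\otimes S)E(\iota_Y\otimes T)\big)=\varphi_{YU}(\iota_Y\otimes ST)=d(Y)\,\varphi_U(ST).$$
These two identities say that
$$E(T\otimes\iota_Y)=E(T)\otimes\iota_Y,\qquad(\operatorname{Tr}_Y\otimes\iota)E(\iota_Y\otimes T)=d(Y)E(T).\tag{8}$$

Now put $\Theta(T)_X=E(\iota_X\otimes T)$. This family is bounded, and it is natural in $X$ because $E$ is a bimodule map. It is harmonic by the second identity in (8), applied to $\iota_X\otimes T$. The map $\Theta$ is unital, positive and $\mathcal C$-bimodular because $E$ is. Finally, the first identity in (8) gives
$$\Theta(\iota_Y\otimes T\otimes\iota_Z)_X=\Theta(T)_{XY}\otimes\iota_Z .$$
So $\Theta$ is a $\mathcal C$-map. ∎

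### 5.2. Its adjoint

**Proposition 3.** *Let $\mathcal A$ be an extension with simple unit such that $d^{\mathcal A}=d^{\mathcal H}$. Then there is exactly one multiplicative $\mathcal C$-map $\Lambda\colon\mathcal H\to\mathcal A$. It is given by*
$$\operatorname{Tr}^{\mathcal A}\big(T\Lambda(\eta)\big)=\operatorname{Tr}^{\mathcal H}\big(\Theta(T)\cdot\eta\big),\qquad\eta\in\mathcal H(U,V),\ T\in\mathcal A(V,U).\tag{9}$$

*Proof. Step 1: $\Theta$ commutes with partial traces.* Let $X$ be an object and $a=\rho_X^{\mathcal A}$. By (6),
$$\varphi_X(a^{-1})+\psi_X(a)=2d^{\mathcal A}(X)=2d^{\mathcal H}(X).$$
So equality holds in Lemma 1 for $\Phi=\Theta$. Together with (5), this yields
$$\Theta(r_X^{\mathcal A})=r_X^{\mathcal H},\qquad\Theta(\bar r_X^{\mathcal A})=\bar r_X^{\mathcal H}.$$
For $x=r_X^{\mathcal A}\otimes\iota$ or $x=\iota\otimes\bar r_X^{\mathcal A}$, we conclude that
$$\Theta(x)^*\cdot\Theta(x)=d^{\mathcal H}(X)\iota=d^{\mathcal A}(X)\iota=\Theta(x^*x).$$
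By (4) and the formulas in §2.1, $\Theta$ intertwines the left and right partial traces of $\mathcal A$ with those of $\mathcal H$. In particular, $\operatorname{Tr}^{\mathcal H}\circ\,\Theta=\operatorname{Tr}^{\mathcal A}$.

*Step 2: formula (9) defines a $\mathcal C$-map.* The trace pairing is nondegenerate, so (9) defines linear maps $\Lambda$. They are unital because $\Theta$ preserves traces. They are positive because the right side of (9) is nonnegative for $T,\eta\ge0$. They are $\mathcal C$-bimodular because $\Theta$ is and the traces are cyclic. For $T\in\mathcal A(XV,XU)$, Step 1 gives
$$\begin{aligned}\operatorname{Tr}^{\mathcal A}\big(T\Lambda(\iota_X\otimes\eta)\big)&=\operatorname{Tr}^{\mathcal H}\big((\operatorname{Tr}^{\mathcal H}_X\otimes\iota)(\Theta(T))\cdot\eta\big)\\&=\operatorname{Tr}^{\mathcal H}\big(\Theta((\operatorname{Tr}^{\mathcal A}_X\otimes\iota)(T))\cdot\eta\big)\\&=\operatorname{Tr}^{\mathcal A}\big(T(\iota_X\otimes\Lambda(\eta))\big).\end{aligned}$$
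Hence $\Lambda(\iota_X\otimes\eta)=\iota_X\otimes\Lambda(\eta)$. The same computation with right partial traces gives $\Lambda(\eta\otimes\iota_X)=\Lambda(\eta)\otimes\iota_X$.

*Step 3: $\Lambda$ is multiplicative.* By Lemma 2, $\Theta\Lambda=\mathrm{id}$. Using (9) with $T=\Lambda(\eta)^*$ and then with $T=\iota$, we get
$$\operatorname{Tr}^{\mathcal A}\big(\Lambda(\eta)^*\Lambda(\eta)\big)=\operatorname{Tr}^{\mathcal H}(\eta^*\cdot\eta)=\operatorname{Tr}^{\mathcal A}\big(\Lambda(\eta^*\cdot\eta)\big).$$
Since the trace is faithful, the Schwarz inequality (3) for $\Lambda$ is an equality for every $\eta$. By (4), $\Lambda$ is multiplicative.

*Step 4: uniqueness.* Let $\Lambda'\colon\mathcal H\to\mathcal A$ be any multiplicative $\mathcal C$-map. Again $\Theta\Lambda'=\mathrm{id}$. So $x=\Lambda'(\eta)$ satisfies $\Theta(x^*x)=\eta^*\cdot\eta=\Theta(x)^*\cdot\Theta(x)$. By Step 1 and (4),
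$$\operatorname{Tr}^{\mathcal A}(Tx)=\operatorname{Tr}^{\mathcal H}(\Theta(Tx))=\operatorname{Tr}^{\mathcal H}(\Theta(T)\cdot\eta).$$
Thus $\Lambda'$ satisfies (9), and $\Lambda'=\Lambda$. ∎

### 5.3. From extensions to arbitrary functors

The rest is formal. Let $F$ be as in (B), with tensor structure $F_2$. Put $\mathcal A(U,V)=\mathcal D(FU,FV)$, and define the tensor product of morphisms $S,T$ of $\mathcal A$ as $F_2(S\otimes T)F_2^*$. The axioms of a tensor functor make $\mathcal A$ a strict C\*-tensor category with simple unit.

The functor $F$ is injective on morphisms, since it preserves the scalars $\varphi_U(T^*T)$. So $\mathcal A$ is an extension. Moreover, $F$ extends tautologically to a fully faithful unitary tensor functor $\tilde F\colon\mathcal A\to\mathcal D$. By the hypothesis and (A),
$$d^{\mathcal A}(U)=d^{\mathcal D}(FU)=\|\Gamma_U\|=d^{\mathcal H}(U).$$
Proposition 3 therefore gives a unitary tensor functor $\tilde F\Lambda\colon\mathcal H\to\mathcal D$ that extends $F$.

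Conversely, let $G\colon\mathcal H\to\mathcal D$ be a unitary tensor functor and $u\colon G|_{\mathcal C}\to F$ an isomorphism. Put
$$\Lambda'(\eta)=u_VG(\eta)u_U^*,\qquad\eta\in\mathcal H(U,V).$$
This is a $*$-functor $\mathcal H\to\mathcal A$. It is the identity on $\mathcal C$ because $u$ is natural, and it preserves tensor products because $u$ is monoidal. Hence $\Lambda'=\Lambda$ by Proposition 3. This says exactly that $u$ is an isomorphism $G\cong\tilde F\Lambda$.

Finally, $\mathcal P$ is the completion of $\mathcal H$ under subobjects, and $\mathcal D$ has subobjects. So a unitary tensor functor $G\colon\mathcal H\to\mathcal D$ extends to $\mathcal P$, by sending the range of a projection $p$ to the range of $G(p)$. An isomorphism between the restrictions of two functors to $\mathcal H$ extends to $\mathcal P$ by compression to these ranges. This proves existence and uniqueness in (B). ∎

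**Remark.** Two corollaries from [NY] can be read off directly.

1. For ergodic $\mu$, the dimension function $d$ is amenable if and only if $\mathcal H=\mathcal C$. One direction is (A). For the other, apply Proposition 3 to $\mathcal A=\mathcal C$. Then $\Theta$ is the inclusion, and $\Theta\Lambda=\mathrm{id}$ shows that it is onto.
2. The boundary does not depend on the ergodic measure. For $\mathcal A=\mathcal H$ we have $\Theta=\mathrm{id}$, and by (8) the values of $\Theta$ are harmonic for every measure.
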